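# Shear Viscosity in the $O(N)$ Model at Next-to-Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete correction of relative order $\lambda$ to the shear viscosity of the hot $O(N)$ model, one order beyond the known $\sqrt\lambda$ term. It consists of a logarithmic mass term, a quadratic mass term and the scale of the running coupling. The three constants involved do not depend on $N$ and are expressed as convergent integrals in the massless leading-order theory. The expansion is controlled by the infrared behavior of the leading-order solution. We show that this solution vanishes as $p^\gamma$ with $\gamma\approx1.6075$, and not as $p^2$. For Boltzmann statistics all new coefficients are found in closed form. For Bose statistics we give a variational estimate of the mass terms.

## 1 Introduction

Transport coefficients are difficult to compute beyond leading order, since already the first term requires the summation of ladder diagrams. Higher orders are nevertheless needed to fix the scale of the coupling and to judge the convergence of the series. In QCD the shear viscosity is known almost to next-to-leading order [1]. Scalar theories are the natural place to go further.

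The leading-order viscosity of $\phi^4$ theory was obtained by Jeon [2] and evaluated variationally in Ref. [3]. Aarts and Martínez Resco [4] summed the ladders of the $O(N)$ model at large $N$ and arbitrary coupling, using the two-particle-irreducible (2PI) effective action, and solved the resulting equation numerically. Large $N$ calculations also exist in the broken phase [5] and in $2+1$ dimensions [6]. For general $N$ the best weak-coupling result known to us is Moore's [7], who found a correction of relative order $\sqrt\lambda$ caused by the thermal mass. Higher-order collision terms and integral equations were formulated in Refs. [8, 9], and other approaches are pursued in Ref. [10]. With Boltzmann statistics the massless tree-level problem is exactly solvable [11, 12].

Here we extend the expansions of Refs. [4, 7] through relative order $\lambda$. The result is Eq. (27). To obtain it one must know how far soft quasiparticles are driven from equilibrium. The quadratic momentum dependence used for them in Refs. [4, 7] turns out to be incorrect, and we determine the exact exponent.

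Section 2 reduces the integral equation and bounds the error of a trial function. Soft quasiparticles are treated in Section 3. The expansion is derived in Section 4 and evaluated in Section 5. These derivations use the large $N$ equation. Appendix A extends the result to all $N$, and Appendix B contains some sums.

## 2 Integral equation

The interaction is $\lambda(\phi_a\phi_a)^2/(4!N)$, with $\lambda=\lambda(\mu)$ the $\overline{\rm MS}$ coupling. We set $T=1$ except in final results. The vacuum mass satisfies $0\le m_R^2\lesssim\lambda$, so that the quasiparticle mass is $M\sim\sqrt\lambda$. Momenta near the Landau pole are ignored. We write
$$p=\sqrt{E^2-M^2},\qquad n(E)=\frac1{e^E-1},\qquad w(E)=\frac1{2\sinh(E/2)}.$$
Constants implied by $\lesssim$ do not depend on $M$, and $\tilde O$ denotes an order of magnitude up to logarithms.

At leading order in $1/N$ the ladder sum is a linearized Boltzmann equation for $2\leftrightarrow2$ scattering [4]. In variational form,
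$$\eta=\frac{64\pi}{15}\,\frac{3N^2}{\lambda^2}\,H,\qquad H=\max_\chi Q[\chi],\qquad Q=2S_M-C,\tag{1}$$
where
$$S_M[\chi]=\int_M^\infty dE\,p^3w^2\chi,\qquad C[\chi]=32\pi^5\int\prod_{i=1}^4\frac{d^3p_i\,w_i}{(2\pi)^32E_i}\,(2\pi)^4\delta^4\Big(\sum_i\sigma_iP_i\Big)\,V\Delta^2.\tag{2}$$
Here $\sigma_i=(+,+,-,-)$, $w_i=w(E_i)$, $\chi_i=\chi(E_i)$, and
$$\Delta^2=\sum_{i,j}\sigma_i\sigma_j\chi_i\chi_jP_2(\cos\theta_{ij}),\qquad V=\frac{3N^2}{\lambda^2}\sum_{j=2}^4|D_R(P_1+\sigma_jP_j)|^2.\tag{3}$$
In $\Delta^2$, $P_2$ is the Legendre polynomial. The retarded auxiliary correlator $D_R$ sums the chain of bubbles, and $V=1$ at tree level.

We denote the form with $V=1$ by $C_M$. With the inner product $(\chi,\psi)=\int dE\,p\,w^2\chi\psi$ we write $C_M[\chi]=(\chi,L_M\chi)$. For $V=1$ the maximum in Eq. (1) is reached when $L_M\chi=p^2$.

### 2.1 Angular integrals

At the cost of a factor 4, let particle 1 have the lowest energy:
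$$E_1=e,\qquad E_3=e+x,\qquad E_4=e+y,\qquad E_2=e+x+y,\qquad x,y\ge0.$$
The invariant phase space is $d^3E\,dq_j\,(d\varphi/2\pi)/(256\pi^5)$. Here $q_j=|\mathbf p_1+\sigma_j\mathbf p_j|$ is the momentum in any one channel, and $\varphi$ is the relative azimuth of the two pairs about it.

Since $p(E)$ is increasing and concave, $p_1+p_2\le p_3+p_4$. The triangle inequalities therefore reduce to $|q_j-p_j|\le p_1$ in each channel, and
$$C_M[\chi]=\int_M^\infty de\,p_1\int_0^\infty dx\,dy\;w_1w_2w_3w_4\,\langle\Delta^2\rangle.\tag{4}$$
The brackets denote the uniform average over $q_j$ and $\varphi$. The factor $p_1$ is familiar from isotropic kinetic equations [13].

The averages $A_{ij}=\langle P_2(\cos\theta_{ij})\rangle$ follow from the law of cosines, together with $\langle q_j^2\rangle=p_j^2+p_1^2/3$ and $\langle q_j^4\rangle=p_j^4+2p_j^2p_1^2+p_1^4/5$. For $\{j,k,l\}=\{2,3,4\}$,
$$A_{1j}=\frac{p_1^2}{5p_j^2},\qquad A_{kl}=\frac{3(p_j^2-p_k^2-p_l^2)^2+2p_1^2(3p_j^2-p_k^2-p_l^2)+\frac35p_1^4}{8p_k^2p_l^2}-\frac12.\tag{5}$$
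All dependence on the mass is now explicit.

### 2.2 Massless kernel

For $M=0$ we also need the operator itself. Separating the terms with $i=j$ in Eq. (3) gives
$$L_0\chi(p)=\nu(p)\chi(p)-\frac1{p\,w(p)}\int_0^\infty dr\,w(r)K(p,r)\chi(r),\tag{6}$$
$$K=\int_\omega^\Omega dq\,P_2\Big(\frac{p^2+r^2-q^2}{2pr}\Big)(B_t-B_s),\qquad \nu=\frac1{p\,w(p)}\int_0^\infty dr\,w(r)\int_\omega^\Omega dq\,B_s,$$
where $\omega=|p-r|$, $\Omega=p+r$, and
$$\begin{aligned}B_t&=\int_{(q-\omega)/2}^\infty dk\,w(k)w(k+\omega)=w(\omega)\ln\frac{1-e^{-(q+\omega)/2}}{1-e^{-(q-\omega)/2}},\\ B_s&=\frac12\int_{(\Omega-q)/2}^{(\Omega+q)/2}dk\,w(k)w(\Omega-k)=w(\Omega)\ln\frac{\sinh[(\Omega+q)/4]}{\sinh[(\Omega-q)/4]}.\end{aligned}\tag{7}$$
The function $\nu$ is proportional to $p$ times the thermal width. It is continuous and positive, tends to $\pi^2/6$ at large $p$, and equals $2\pi^2/3+O(p\ln p)$ at small $p$.

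### 2.3 Variational error

A trial function gives a lower bound on $H$. For an upper bound we need
$$\|\chi\|^2\lesssim C_M[\chi]\lesssim\|\chi\|^2\qquad(0\le M\le1).\tag{8}$$
The right inequality follows from $\Delta^2\le4\sum_i\chi_i^2$, from $p_1/p_j\le e/E_j$, and from the boundedness of $\nu$.

For the left inequality, let $s_i$ and $c_i$ be the sine and cosine of the angle between $\mathbf p_i$ and $\mathbf p_1+\mathbf p_2$. By the addition theorem, the average of $\Delta^2$ over $\varphi$ is a sum of squares. Two of them are
$$3(\chi_1s_1c_1-\chi_2s_2c_2)^2+\tfrac34(\chi_1s_1^2+\chi_2s_2^2)^2\ \ge\ \tfrac34\chi_1^2s_1^2\sin^2\theta_{12}.$$
To obtain the inequality, replace 3 by $3/4$ and minimize over $\chi_2$. Since $q_2\le2p_2$, we have $s_1\ge\frac12\sin\theta_{12}$ and $dq_2/2p_1\ge\frac14\,d\cos\theta_{12}$. Hence
$$\langle\Delta^2\rangle\ge\chi_1^2/20.\tag{9}$$

Now split $\chi=\chi_<+\chi_>$ at a large fixed energy $R$. For $e\le R$ we have $\int dx\,dy\,w_2w_3w_4\gtrsim w_1$, so Eq. (9) gives $C_M[\chi]\gtrsim\|\chi_<\|^2$.

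In $C_M[\chi_>]$ the diagonal terms are $\gtrsim\|\chi_>\|^2$, uniformly in large $R$. The other terms are bounded by setting $M=0$ and $|P_2|\le1$. The integral $\int dq\,B_t$ is bounded by an integrable function of $\omega$, and $\int dq\,B_s\lesssim\Omega^2e^{-\Omega/2}$. These terms are therefore $\lesssim\int dE\,w^2\chi_>^2\lesssim\|\chi_>\|^2/R$. It follows that $C_M[\chi_>]\gtrsim\|\chi_>\|^2$ for large $R$, and the triangle inequality for $\sqrt{C_M}$ completes the proof of Eq. (8).

Completing the square in $Q$, we conclude that for $V=1$ and any trial function $\psi$,
$$0\le H-Q[\psi]\lesssim\|p^2-L_M\psi\|^2.\tag{10}$$

## 3 Soft quasiparticles

We now find the small-$p$ behavior of the leading-order solution $\chi^{(0)}=L_0^{-1}p^2$.

### 3.1 Positivity of the kernel

Insert $w(k)=\sum_me^{-mk}$, with $m=\frac12,\frac32,\dots$, in Eq. (7). With $\alpha=(m+m')/2$ and $\beta=|m-m'|/2<\alpha$,
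$$B_t=\sum_{m,m'}\cosh(\beta\omega)\,\frac{e^{-\alpha q}}{2\alpha},\qquad B_s=\sum_{m,m'}e^{-\alpha\Omega}\,\frac{\sinh\beta q}{2\beta}.$$
We use the addition theorems for the modified spherical Bessel functions, normalized by $i_0(z)=\sinh z/z$ and $k_0(z)=e^{-z}/z$. For $p<r$ they give
$$K=pr\sum_{m,m'}\Big[\cosh(\beta\omega)\,i_2(\alpha p)k_2(\alpha r)-e^{-\alpha\Omega}\,i_2(\beta p)i_2(\beta r)\Big].\tag{11}$$
Now $i_2(\beta p)\le(\beta/\alpha)^2i_2(\alpha p)$, $i_2(z)\le e^z/2z$ and $k_2(z)\ge e^{-z}/z$. The second term in each bracket is thus at most $\beta/\alpha$ times the first, so $K>0$.

Write $L_0=\nu(1-G)$. The operator $G$ preserves positivity and is symmetric for the inner product $(\chi,\nu\psi)$. By Eq. (8) its norm is less than one. The ladder series therefore converges, with positive terms, and $\chi^{(0)}\ge p^2/\nu$.

The same series, restricted to an interval, gives a comparison principle. If $\psi$ has finite norm, $L_0\psi\ge0$ on the interval and $\psi\ge0$ outside it, then $\psi\ge0$ everywhere.

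### 3.2 Infrared exponent

For $p,r\ll1$ we have $w(k)\to1/k$ and the kernel becomes scale invariant. Such operators are diagonalized by the Mellin transform, as in the theory of wave turbulence [14].

Let $u=\min(p,r)/\max(p,r)$. In this limit the $B_t$ term of $K$ is the integral of a polynomial times a logarithm:
$$\begin{aligned}J(u)&=\frac1{1-u}\int_{1-u}^{1+u}dq\,P_2\Big(\frac{1+u^2-q^2}{2u}\Big)\ln\Big|\frac{q+1-u}{q-1+u}\Big|\\&=-\frac25\Big[\frac{u^3\ln|u|}{1-u}+\ln(1-u)\sum_{j=-2}^2u^j+u+\frac32+\frac1u\Big].\end{aligned}$$
The $B_s$ term contributes $J(-u)$. Their sum is
$$K_{\rm cl}(u)=\frac45\Big[\frac{u^4\ln(1/u)}{1-u^2}+\sum_{k\ge1}u^{2k}\sum_{|j|\le2,\ j\ne-2k}\frac1{2k+j}\Big]=\frac53u^2+\dots\tag{12}$$

The corrections to this limit are easily bounded. By Eq. (7), $B_t$ is its classical value times $\omega w(\omega)$, plus a smooth function of $q$. The same holds for $B_s$ with $\Omega w(\Omega)$. For $p<r\le1$ the two prefactors are $1+O(r^2)$ and differ by $O(pr)$. The smooth parts contribute $O(p^3/r^2)$, by Rodrigues' formula. Hence
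$$K=K_{\rm cl}\,[1+O(\max(p,r))]\qquad(p,r\le1).$$
For $p\le\frac12$ and $r\ge1$ the same decomposition gives $K=O(p^2)$, with exponential decay in $r$. It follows that for $0<g<2$ and $p\to0$,
$$L_0\big[p^g\,\Theta(1-p)\big]=\frac{2\pi^2}3\,[1-\kappa(g)]\,p^g+O(p^2)+O(p^{g+1}\ln p),\tag{13}$$
where
$$\kappa(g)=\frac3{2\pi^2}\int_0^1\frac{du}u\,K_{\rm cl}(u)(u^g+u^{-g})=\frac3{10}\Big[\frac1{\sin^2(\pi g/2)}-\frac2\pi\cot\frac{\pi g}2\sum_{j=-2}^2\frac1{g+j}\Big].\tag{14}$$
To verify the closed form, integrate Eq. (12) term by term. The two sides have the same principal parts at $g=\pm2,\pm4,\dots$ and no other poles, and both vanish at infinity away from the poles.

Since $K_{\rm cl}>0$, the function $\kappa$ increases on $[0,2)$, from $\frac15+\frac3{\pi^2}<1$ to infinity. So the equation
$$\kappa(\gamma)=1\tag{15}$$
has exactly one root there. From $\kappa(1.60)=0.9877$ and $\kappa(1.61)=1.0042$ we get $\gamma\approx1.6075$.

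Choose $g$ with $\gamma<g<2$ and set $\psi_\pm=(p^\gamma\mp p^g)\Theta(1-p)$. By Eq. (13), $L_0\psi_+\ge p^2$ and $L_0\psi_-\le0$ on some interval $(0,p_0)$. On this interval $\chi^{(0)}\Theta(p_0-p)$ solves the equation with a source $O(p^2)$. The comparison principle thus bounds it above by a multiple of $\psi_+$. Since $\chi^{(0)}\ge p^2/\nu$, it also bounds $\chi^{(0)}$ below by a small multiple of $\psi_-$. Therefore
$$p^\gamma\lesssim\chi^{(0)}(p)\lesssim p^\gamma\qquad(p\le1).\tag{16}$$

The upper bound also holds for $|(p\partial_p)^k\chi^{(0)}|$. Indeed, differentiating Eq. (6) at fixed $r/p$ leaves the scale-invariant part unchanged, so these functions obey the same equation with sources $O(p^2)$.

At large $p$ one has $L_0p^k\simeq\frac{\pi^2}6\frac{k-1}{k+1}\,p^k$ for $k>1$; the case $k=2$ is the asymptotic solution of Ref. [4]. Comparison then shows that all these functions grow at most as powers, so the integrals below converge in the ultraviolet.

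By Eqs. (9) and (16), collisions among four particles with momenta below $M$ make up a fraction of order $M^{2\gamma}\sim\lambda^\gamma$ of $C_0[\chi^{(0)}]$. This replaces the estimate $\lambda^2$ of Ref. [7], whose $\sqrt\lambda$ term is unaffected. What matters below is that $\gamma>3/2$.

## 4 Weak coupling

### 4.1 Mass dependence

We first take $V=1$ and expand Eq. (4) with the fixed function $\chi=\chi^{(0)}(E)$. For estimates we may assume $e\le E_3\le E_4\lesssim1$, where the measure is $\lesssim de\,dE_3\,dE_4/(E_3E_4^2)$.

The terms of $\langle\Delta^2\rangle$ that contain $\chi_1$ are $O(e^2E_4^{2\gamma-2})$. The others can be grouped as
$$(\chi_2-\chi_4)^2+2\chi_2\chi_4(1-A_{24})+\chi_3^2+2\chi_3(\chi_4A_{34}-\chi_2A_{23}).\tag{17}$$
Equation (5) gives $1-A_{24}=O(E_3^2/E_4^2)$ and $A_{34}-A_{23}=O(E_3/E_4)$. Each term of Eq. (17) is therefore $O(E_3^2E_4^{2\gamma-2})$. At fixed $E_3$ and $E_4$, each further order of an expansion in $e$ or in $M^2$ is smaller than this bound by $e/E_3$ or $M^2/E_3^2$, respectively.

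Consider the massless function
$$\Phi(e)=\int_e^\infty dE_3\,dE_4\;w_2w_3w_4\,\langle\Delta^2\rangle_{M=0}.$$
To first order in $e$ we have $A_{kl}=1-3eE_j/(E_kE_l)$, with $E_2=E_3+E_4-e$. The second-order remainder is bounded by $e^2\int_e dE_3\,E_3^{-1}\int dE_4\,E_4^{2\gamma-4}$, and the last integral converges because $\gamma>3/2$. Extending the lower limits to zero costs $O(e^2)$. Thus $\Phi=a+be+O(e^2\ln e)$, with
$$a=\int_0^\infty dx\,dy\;w_xw_yw_z\,(\chi_z-\chi_x-\chi_y)^2,\tag{18}$$
$$b=\int_0^\infty dx\,dy\;w_xw_y\Big\{\frac{6w_z}{xyz}\big(x^2\chi_y\chi_z+y^2\chi_x\chi_z-z^2\chi_x\chi_y\big)-\partial_z\big[w_z(\chi_z-\chi_x-\chi_y)^2\big]\Big\}.\tag{19}$$
Subscripts here denote arguments, and $z=x+y$ is imposed after differentiating.

The nonanalytic terms come from the factor $p_1$. Let $f=a/e+b+O(e\ln e)$ decay at infinity. Integrating the first two terms exactly on $[M,1]$ and expanding the rest gives
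$$\int_M^\infty de\,\sqrt{e^2-M^2}\,f=\int_0^\infty de\,ef-\frac\pi2aM-\frac{M^2}2\Big[b\Big(\ln\frac2M+\frac12\Big)+I[f]\Big]+\tilde O(M^3),\tag{20}$$
$$I[f]=\int_0^\infty\frac{de}e\Big[f(e)-\frac ae-b\,\Theta(1-e)\Big].$$
We apply this to $f=w\Phi$.

The mass in $A_{ij}$ is needed to first order in $M^2$. The remainder is bounded by $M^4\int_MdE_3\,E_3^{-2}\int dE_4\,E_4^{2\gamma-4}=O(M^3)$. Setting $p_1=e$ in the first-order term costs $\tilde O(M^3)$. Altogether,
$$C_M[\chi^{(0)}]=H_0-\frac\pi2aM-\frac b2M^2\ln\frac1M+d\,M^2+\tilde O(M^3),$$
where $H_0=C_0[\chi^{(0)}]=S_0[\chi^{(0)}]$ and
$$d=-\frac b2\Big(\ln2+\frac12\Big)-\frac12I[w\Phi]+\int_0^\infty de\,dx\,dy\;e\,w_1w_2w_3w_4\sum_{i\ne j}\sigma_i\sigma_j\chi_i\chi_j\frac{\partial A_{ij}}{\partial M^2}\Big|_{M=0}.\tag{21}$$
The derivative is taken at fixed energies. The source term is
$$S_M[\chi^{(0)}]=H_0-\frac32M^2\int_0^\infty dp\,p\,w^2\chi^{(0)}+O(M^{2+\gamma}).$$

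At order $M^2$ the change of the solution contributes as well. We take the trial function $\psi=\chi^{(0)}+\epsilon\chi^{(1)}$ with $\epsilon=\pi M/2$. The source for $\chi^{(1)}$ is half the variation of Eq. (18):
$$p\,w_p\,L_0\chi^{(1)}=\int_0^pdx\,w_xw_{p-x}\big(\chi^{(0)}_p-\chi^{(0)}_x-\chi^{(0)}_{p-x}\big)-2\int_0^\infty dy\,w_yw_{p+y}\big(\chi^{(0)}_{p+y}-\chi^{(0)}_p-\chi^{(0)}_y\big).\tag{22}$$
The right side is $O(p^{\gamma-1})$. Since $\kappa(\gamma-1)<1$, comparison gives $\chi^{(1)}=O(p^{\gamma-1})$, and likewise for $(p\partial_p)^k\chi^{(1)}$. For this function $\langle\Delta^2\rangle\lesssim E_3^{2\gamma-2}$. Hence $C_M[\chi^{(1)}]=C_0[\chi^{(1)}]+O(M)$, again because $\int dE\,E^{2\gamma-4}$ converges.

It remains to bound the residual $\rho=p^2-L_M\psi$. To obtain $L_M\chi(E)$ from Eq. (4), fix $E_i=E$, replace $\langle\Delta^2\rangle$ by $\sigma_i\sum_j\sigma_jA_{ij}\chi_j$, sum over $i$, and divide by $pw^2$. Partners much harder than $E$ are suppressed by $A_{1j}$ when $i=1$, and by the cancellation in the last bracket of Eq. (17) when $i=3$. So $\chi=O(E^g)$ with $0<g<2$ implies $L_M\chi=O(E^g)$.

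For $E>2M$ we expand as above. The term linear in $M$ comes from $p_1$ alone and reproduces Eq. (22). For $\chi^{(0)}$ all other mass corrections are of relative order $M^2/E^2$, up to logarithms. Therefore
$$(L_M-L_0)\chi^{(0)}=-\epsilon L_0\chi^{(1)}+\tilde O(M^2E^{\gamma-2}),\qquad(L_M-L_0)\chi^{(1)}=\tilde O(ME^{\gamma-2}).$$
For $E\le2M$ each term separately is within these errors. Thus $\rho=\tilde O(M^2E^{\gamma-2})$ for $E\le1$, with at most power growth in $E$ beyond. This gives $\|\rho\|^2=\tilde O(M^{2\gamma})$ and $(\rho,\chi^{(1)})=\tilde O(M^2)$.

We now combine Eq. (10) with the identity
$$Q[\psi]=Q[\chi^{(0)}]+\epsilon^2C_M[\chi^{(1)}]+2\epsilon(\rho,\chi^{(1)})$$
to find
$$H\big|_{V=1}=H_0\Big[1+c_1M+\Big(c_L\ln\frac1M+c_2\Big)M^2+\tilde O(M^3)\Big],\tag{23}$$
$$c_1=\frac{\pi a}{2H_0},\qquad c_L=\frac b{2H_0},\qquad c_2=\frac1{H_0}\Big[\frac{\pi^2}4C_0[\chi^{(1)}]-d-3\int_0^\infty dp\,p\,w^2\chi^{(0)}\Big].\tag{24}$$
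The expression for $c_1$ is Moore's [7].

### 4.2 Auxiliary correlator

The massless limit of the renormalized bubble of Ref. [4] gives
$${\rm Re}\,D_R^{-1}=-3N\Big[\frac1\lambda-\frac{\ell(q^0,q)-\ln\mu}{48\pi^2}\Big],$$
$$\ell(q^0,q)=\frac12\ln|q_0^2-q^2|-1-\frac1q\int_0^\infty dk\,n(k)\ln\Big|\frac{(2k+q)^2-q_0^2}{(2k-q)^2-q_0^2}\Big|.\tag{25}$$
The imaginary part enters $V$ only at second order. Hence
$$V=1+\frac{\lambda}{24\pi^2}(\bar\ell-\ln\mu)+\dots,\qquad\bar\ell=\frac13\sum_{j=2}^4\ell(e+\sigma_jE_j,\,q_j).$$

For soft exchange the bubble grows as $1/q$, until this is cut off at $q\sim M$. The expansion is therefore uniform in the infrared, with parameter at most $\lambda/M\sim\sqrt\lambda$.

If a pair of energy $E$ and a pair of energy $E'\ge E$ exchange a small momentum $q$, then $\Delta^2\lesssim q^2E'^{\,2\gamma-2}$. Collisions in which a channel carries energy and momentum below $q$ thus have total weight
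$$\lesssim q^4\int_qdE\,E^{-2}\int dE'\,E'^{\,2\gamma-4}=O(q^3).$$
The mean square of the bubble is consequently finite. Second-order terms, including the induced change of $\chi$, are $O(\lambda^2)$.

The mass changes $\ell$ by $O(M/|q_0^2-q^2|)$, outside a region of weight $\tilde O(M)$ near the light cone. It also changes the measure and the solution at order $M$. These mixed terms are $\tilde O(\lambda M)$.

To the required order, $H$ therefore acquires the factor $1-(\lambda/24\pi^2)\ln(\mu_*/\mu)$, where
$$\ln\frac{\mu_*}T=\frac1{H_0}\int_0^\infty de\,dx\,dy\;e\,w_1w_2w_3w_4\,\big\langle\bar\ell\,\Delta^2\big\rangle_{M=0,\ \chi=\chi^{(0)}}.\tag{26}$$
Since $d\lambda/d\ln\mu=\lambda^2/48\pi^2$, this factor turns $\lambda^{-2}(\mu)$ into $\lambda^{-2}(\mu_*)$.

### 4.3 Shear viscosity

At finite $N$ only the prefactor, the beta function and the gap equation change to this order (Appendix A). We arrive at
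$$\boxed{\;\eta=\frac{64\pi H_0}{15}\,\frac{3N^3}{N+2}\,\frac{T^3}{\lambda^2(\mu_*)}\Big[1+c_1\frac MT+\Big(c_L\ln\frac TM+c_2\Big)\frac{M^2}{T^2}+\tilde O(\lambda^{3/2})\Big]\;}\tag{27}$$
with
$$M^2=m_R^2+m^2\Big(1-\frac{3M}{\pi T}\Big),\qquad m^2=\frac{N+2}{72N}\,\lambda T^2.\tag{28}$$
The values $64\pi H_0/15=3033.54$ and $c_1=1548.3/3033.54=0.5104$ are known from Ref. [7]. The new constants $c_L$, $c_2$ and $\mu_*/T$ are given by Eqs. (24) and (26) and are the same for every $N$.

For $m_R=0$, a strict expansion in the coupling follows on replacing $M$ by $m$ and $c_2$ by $c_2-3c_1/2\pi$.

## 5 Variational solution

For the trial function $\chi=p^2$, Eq. (5) gives a polynomial at any mass:
$$\langle\Delta^2\rangle=x^2y^2+3XY+4p_1^2(X+Y+xy)+\tfrac{16}5p_1^4,\tag{29}$$
where $X=x(x+2e)$ and $Y=y(y+2e)$.

### 5.1 Boltzmann statistics

In a dilute gas $w\to e^{-E/2}$, and the fugacity cancels in $\eta$. The thermal part of the bubble drops out, and $M$ is the vacuum pole mass. The exact massless solution is $\chi^{(0)}=3p^2$ [11, 12]. Its residual at nonzero mass is $\tilde O(M^2)$, and the proof of Eq. (10) applies unchanged. The trial function thus gives $H$ up to $\tilde O(M^4)$.

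Integrating Eq. (29) over $x$ and $y$ and using Eq. (20), we obtain
$$\begin{aligned}C_M[p^2]&=\int_M^\infty dE\,p\,e^{-2E}\Big[16+24E+12E^2+4p^2(5+4E)+\tfrac{16}5p^4\Big]\\&=40-M^2\Big[8\Big(\ln\frac1M-\gamma_E\Big)+28\Big]+\dots,\end{aligned}$$
where $\gamma_E$ is Euler's constant. Also $S_M[p^2]=120(1-M^2/8+\dots)$, and $H=S_M^2/C_M$.

For $\mu_*$ we use the invariant mass $\sqrt s$, the rapidity $\xi$ of the center of mass, and $v=-t/s$. Averaging over the orientation of the collision gives
$$\Delta^2\to\tfrac1{15}\,s^2\,v(1-v)\,(45+30\sinh^2\xi+4\sinh^4\xi).$$
The measure is $\frac18s^{3/2}e^{-\sqrt s\cosh\xi}\sinh^2\xi\;d\sqrt s\,d\xi\,dv$. As a check, the integral reproduces $C_0=40$. With this weight the required averages are derivatives of gamma and beta functions:
$$\overline{\ln v}=\overline{\ln(1-v)}=-\frac56,\qquad\overline{\ln\cosh\xi}=\frac{113}{105}-\ln2,\qquad\overline{\ln(\sqrt s\cosh\xi)}=\frac{363}{140}-\gamma_E.$$
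Then $\ln\mu_*=\overline{\ln\sqrt s}-\frac5{18}-1$, and
$$\eta=1536\pi\,\frac{3N^3}{N+2}\,\frac{T^3}{\lambda^2(\mu_*)}\Big[1+\frac{M^2}{5T^2}\Big(\ln\frac TM-\gamma_E+\frac94\Big)\Big],\qquad\mu_*=2e^{43/180-\gamma_E}\,T\approx1.426\,T.\tag{30}$$
The relative errors are of order $\lambda^2$, $\lambda M^2/T^2$ and $M^4/T^4$, up to logarithms. This extends the exact result of Refs. [11, 12] to one loop and to nonzero mass.

### 5.2 Bose statistics

Here $p^2$ is not the exact solution, but it gives a lower bound. The sums in Appendix B yield
$$\frac{64\pi H_0}{15}\ge\frac{61440\,\pi\,\zeta(5)^2}{464\,\zeta(2)\zeta(5)-686\,\zeta(7)-24\,\zeta(3)\zeta(4)}\approx3030.5.\tag{31}$$
This is $0.1\%$ below the numerical value. The analytical approximation 3041.9 of Ref. [4] is $0.3\%$ above it.

The same trial function gives the mass dependence
$$1+0.548\,\frac MT+\Big(0.70-0.032\ln\frac TM\Big)\frac{M^2}{T^2}.\tag{32}$$
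These coefficients are estimates of $c_1$, $c_2$ and $c_L$, and are not bounds. The first is 7% too large. The small coefficient of the logarithm results from a cancellation and is the least reliable.

At $M=T/2$ the estimated second-order term is $0.17$, compared with $0.26$ for the first-order term.

## 6 Conclusions

We have carried the weak-coupling expansion of the shear viscosity in the $O(N)$ model through relative order $\lambda$, Eq. (27). The new order is fixed by three constants that do not depend on $N$. At large $N$ the result follows from the ladder equation, with an estimate of the remainder. Its extension to finite $N$ relies in addition on diagrammatic power counting, as do the lower orders [2, 7].

For Boltzmann statistics the result is fully explicit, Eq. (30). For Bose statistics Eqs. (24) and (26) are exact, but we have not evaluated them numerically. We have only the estimate (32) for $c_L$ and $c_2$, and no number for $\mu_*$. Precise values require the known massless operator to be inverted for one further source, Eq. (22), followed by quadratures.

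The departure of soft particles from equilibrium scales as $p^\gamma$, with $\gamma$ the root of Eq. (15). A variational basis should include this power. The all-soft region suggests a term of relative order $\lambda^\gamma$ in the viscosity, just beyond $\lambda^{3/2}$, so that the series would not be one in $\sqrt\lambda$ and $\ln\lambda$ alone. We have not computed the coefficient of that term.

## Appendix A: Four-loop expansion

At finite $N$ the self energy and the ladder kernel follow from the loop expansion of the 2PI effective action [15]. The stress tensor is an $O(N)$ singlet, so we may set $G_{ab}=\delta_{ab}G$ before taking functional derivatives.

The two-loop diagram gives Eq. (28), and its rung does not contribute in the shear channel. At three and at four loops there is one diagram each: a ring of two and of three bubbles, respectively.

The vertex $v=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$ has eigenvalue $N+2$ on the singlet and eigenvalue 2 on the $(N+2)(N-1)/2$ symmetric traceless tensors. The group factors of the two rings are therefore
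$${\rm tr}\,v^2=3N(N+2),\qquad{\rm tr}\,v^3=N(N+2)(N+8).$$
Both rings belong to the chain summed in Ref. [4]. Their contributions to the width and the kernel are thus the large $N$ ones, multiplied by $(N+2)/N$ and $(N+2)(N+8)/N^2$. In Eqs. (1) and (3) this means
$$3N^2\to\frac{3N^3}{N+2},\qquad V\to1+\frac{N+8}N\,\frac\lambda{24\pi^2}(\bar\ell-\ln\mu).$$
The beta function is $(N+8)\lambda^2/(48\pi^2N)$. The dependence on $\mu$ cancels, and $\mu_*$ is unchanged.

The omitted contributions are of three kinds.

1. The real part of the two-loop self energy is a relative correction $\tilde O(\lambda^2)$ on hard lines and $\tilde O(\lambda^2T^2/M^2)=\tilde O(\lambda)$ on soft lines. Collisions with a soft particle have weight $M/T$, so the effect is $\tilde O(\lambda^{3/2})$.

2. Corrections to the pinching-pole limit are of order width over energy. This ratio is $\lambda^2$ for hard particles and $\lambda$ for soft ones, so the same estimate holds.

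3. Diagrams with five or more loops, which include $2\leftrightarrow4$ processes, are of relative order $\lambda^2$, up to soft and collinear logarithms. Within a soft subdiagram a loop costs only $\lambda T/M$. Apart from self-energy insertions, which are covered by the first case, such subdiagrams correct soft exchange or all-soft collisions. These have weights $(M/T)^3$ and $(M/T)^{2\gamma}$.

None of these contributes at relative order $\lambda$.

## Appendix B: Sums

Expanding the four factors $w$ in exponentials gives
$$w_1w_2w_3w_4=\sum_{n,j,k\ge1}\big[(n-\max(j,k))_+-(n-j-k)_+\big]\exp(-ne-jx-ky).$$
Let $m_{\alpha\beta}(n)$ be the sum over $j$ and $k$ of the bracket times $j^{-\alpha}k^{-\beta}$, and let $Z^r_{\alpha\beta}=\sum_nm_{\alpha\beta}(n)/n^r$. Equation (29) then gives
$$C_0[p^2]=16Z^2_{33}+48Z^3_{32}+96(Z^4_{22}+Z^4_{31})+384(Z^5_{21}+Z^6_{11}).$$
Partial fractions at fixed $j+k$ turn these into double and triple Euler sums of weight seven. Their known reductions [16] give the following coefficients.

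| | $\zeta(7)$ | $\zeta(2)\zeta(5)$ | $\zeta(3)\zeta(4)$ |
|---|---|---|---|
| $Z^2_{33}$ | $-469/8$ | $50$ | $-39/2$ |
| $Z^3_{32}$ | $231/2$ | $-75$ | $9$ |
| $Z^4_{22}+Z^4_{31}$ | $-1491/8$ | $100$ | $27/2$ |
| $Z^5_{21}$ | $749/16$ | $-45/2$ | $-27/4$ |
| $Z^6_{11}$ | $-14$ | $6$ | $3$ |

The total is the denominator in Eq. (31), approximately $68.483$. The source term is $S_M[p^2]=120\zeta(5)-15\zeta(3)M^2+\dots$

For the mass dependence we need the limits
$$s_{33}=m_{33}(\infty)=6\zeta(2)\zeta(3)-10\zeta(5),\qquad s_{32}=m_{32}(\infty)=2\zeta(4).$$
For the trial function, Eqs. (18) and (19) give $a=16s_{33}$ and $b=-4\zeta(4)$. Equation (20) then yields
$$C_M[p^2]=C_0[p^2]-8\pi s_{33}M+M^2\Big[2\zeta(4)\Big(\ln\frac2M+\frac12\Big)-U_1-U_2-U_3\Big]+\dots,$$
where
$$\begin{aligned}U_1&=24Z^2_{31}+12Z^2_{22}+48(Z^3_{21}+Z^4_{11})\approx72.77,\\U_2&=12\sum_n\frac{m_{32}(n)-s_{32}}n\approx-42.89,\\U_3&=4s_{33}(\gamma_E-\ln2\pi)+8\sum_n[s_{33}-m_{33}(n)](\gamma_E+\ln n)\approx19.8.\end{aligned}$$
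The first two reduce to Euler sums of weight at most five. The third is estimated from its first eight terms and its tail, where $s_{33}-m_{33}(n)\sim\zeta(2)/n^2$. Expanding $S_M^2/C_M$ gives Eq. (32).
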